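\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.2in,vmargin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\nn}{\mathfrak{n}}

\begin{document}

\title[Polynomial-time procedures for commutativity theorems]{Polynomial-time decision procedures for commutativity theorems for rings and algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bell and Danchev proved that it is decidable whether finitely many polynomial identities force a ring with identity to be commutative. We show that, for identities written as sums of monomials, this can be decided in deterministic polynomial time, and that a finite noncommutative ring satisfying the identities can be constructed in polynomial time whenever one exists. The rings need not have an identity element. We also answer a question of Bell and Danchev by giving a decision procedure for algebras over an arbitrary finitely generated commutative ring; it runs in polynomial time once the number of generators of the base ring is fixed. When the identities are given by bracketed formulas, we show that the problem is NP-complete.
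\end{abstract}

\maketitle

\section{Introduction and Background}

A \emph{commutativity theorem} asserts that a ring subject to certain conditions must be commutative. The best known examples are the theorems of Jacobson \cite{J} and Herstein \cite{H}, whose fixed-degree versions concern the identities $X^n=X$ and $[X^n-X,Y]=0$ with $n\ge 2$. A uniform approach to such results comes from the fact that a minimal counterexample has a very restricted shape. Classifications of this kind were found by R\'edei \cite{Re}, Mal'tsev \cite{M} and Streb \cite{St}. Bell and Danchev \cite[Theorem 2.5]{BD} obtained one for rings with identity, and they used it to prove that there is an algorithm which, given finitely many identities, either shows that they force commutativity or produces a finite noncommutative ring satisfying them \cite[Theorem 1.1]{BD}.

Their classification consists of two families of triangular matrix rings and a much larger family of finite local rings. Bavula and Blacher \cite{BB} have recently determined the minimal members of the first two families and given a procedure that generates those of the third. The third family is the main obstacle to an efficient algorithm. In \cite{BD} it is handled by listing exponentially many substitutions and then computing a Gr\"obner--Shirshov basis, whose finiteness comes from a chain condition. The procedure also factors integers, and no bound on its running time is given there. We are not aware of such a bound elsewhere.

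The procedure is moreover tied to the base ring $\Z$, and the following problem is posed in \cite[Question 2]{BD}, where number rings and finite fields are singled out as cases of special interest.

\begin{question}\label{q:C}
Is there an algorithm that, from a presentation of a finitely generated commutative ring $C$ and finitely many identities with coefficients in $C$, determines whether all $C$-algebras satisfying these identities are commutative?
\end{question}

To discuss running times we need to fix an encoding. A polynomial is in \emph{expanded form} if it is given as a sum of terms, with the integer coefficients written in binary and the monomials spelled out letter by letter. A finite ring is given by a decomposition of its additive group into cyclic groups, together with the products of their generators. Our main result is the following.

\begin{thm}\label{thm:Z}
There is a deterministic polynomial-time algorithm that, given $P_1,\ldots,P_m\in\Z\{X_1,\ldots,X_s\}$ in expanded form, either correctly reports that every ring satisfying $P_1=\cdots=P_m=0$ is commutative, or outputs a finite noncommutative ring satisfying these identities. This holds both for rings with identity and for rings that are not required to have one.
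\end{thm}

No factorization of large integers is needed. The smallest ring that could be output may have exponentially many elements (Example \ref{ex:large}), so an algorithm of this speed cannot work by searching through the elements of candidate rings.

Theorem \ref{thm:Z} is the case $r=0$ of the next result, which gives an affirmative answer to Question \ref{q:C}.

\begin{thm}\label{thm:C}
There is a deterministic algorithm whose input is a finite presentation $C=\Z[t_1,\ldots,t_r]/(g_1,\ldots,g_n)$ and polynomials $P_1,\ldots,P_m\in C\{X_1,\ldots,X_s\}$, all in expanded form, and which has the following properties, for algebras with or without identity.
\begin{enumerate}
\item It decides whether every $C$-algebra satisfying $P_1=\cdots=P_m=0$ is commutative. For each fixed $r$, it does so in polynomial time.
\item If the answer is negative, it goes on to construct a finite noncommutative $C$-algebra satisfying the identities. For each fixed $r$, this also takes polynomial time, provided that for every $i$ one of $g_1,\ldots,g_n$ is a monic polynomial in $t_i$ alone.
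\end{enumerate}
\end{thm}

Every number ring and every finite field has a presentation of the kind required in (2). Unless $\mathrm{P}=\mathrm{NP}$, one cannot have polynomial time in (1) uniformly in $r$ (Remark \ref{rem:r}). The restriction to expanded form cannot be dropped either.

\begin{thm}\label{thm:NP}
Suppose that identities are given as formulas built from the variables and $1$ using $+$, $-$, $\times$ and brackets. Then deciding whether a finite set of identities forces a ring with identity to be commutative is NP-complete.
\end{thm}

The sensitivity to the encoding has a precedent in the problem of checking an identity in one fixed finite ring; see Horv\'ath, Lawrence and Willard \cite{HLW} and Szab\'o and V\'ertesi \cite{SV}. In our problem the ring is not given, and it ranges over an infinite class.

The proofs have two main ingredients. The first is that identities of degree at most $d$ need only be tested on triangular algebras over fields with at most $d^2$ elements, and on a single two-generated algebra in which all words of length $4d$ vanish. The second is a method for computing the ideal generated by the values of a polynomial on the latter algebra without listing those values.

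The paper is organized as follows. In \S\ref{sec:test} we prove the reduction to test algebras. In \S\ref{sec:alg} we give the algorithm, prove Theorems \ref{thm:Z} and \ref{thm:C}, and show by an example that the bound $4d$ is optimal up to a constant factor. Theorem \ref{thm:NP} is proved in \S\ref{sec:formulas}.

Throughout, $C$ is a finitely generated commutative ring with identity, algebras are associative $C$-algebras, and ideals are $C$-submodules. We treat two settings at once. In the \emph{unital setting}, algebras have an identity, which is respected by subalgebras and homomorphisms. In the \emph{nonunital setting}, no identity is required and the polynomials $P_i$ have zero constant term. We write $\bar P$ for the image of $P$ in the commutative polynomial ring $C[X_1,\ldots,X_s]$. We often use the form of the Nullstellensatz which says that a field that is finitely generated as a ring is finite \cite[Theorem 4.19]{E}.

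\section{Test algebras and identities of bounded degree}\label{sec:test}

In this section $\PP$ is a finite subset of $C\{X_1,\ldots,X_s\}$, and $d\ge2$ is an upper bound for the degrees of its elements. We begin by describing the test algebras.

Let $K$ be a finite field that is a unital $C$-algebra, and let $K_0$ be the image of $C$ in $K$, which is a subfield. For a subalgebra $\Delta$ of $K\times K$ we put
\[
B(\Delta)=\left\{\begin{pmatrix}\alpha&\beta\\0&\alpha'\end{pmatrix}\colon(\alpha,\alpha')\in\Delta,\ \beta\in K\right\}.
\]
We call $B(\Delta)$ a \emph{triangular test algebra over $K$} in the following cases:
\begin{enumerate}
\item[(T1)] $\Delta=K\times K$ in the unital setting, and $\Delta=K\times0$ or $\Delta=0\times K$ in the nonunital setting;
\item[(T2)] $\Delta=\{(\sigma(\alpha),\alpha)\colon\alpha\in K\}$ for a nontrivial automorphism $\sigma$ of $K$ over $K_0$.
\end{enumerate}
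These algebras are noncommutative. For $P=\sum_w c_ww$, where $w$ runs over words, we define commutative polynomials of degree at most $\deg P-1$ by
\[
D_jP(U,V)=\sum_w c_w\sum_{w=w'X_jw''}w'(U)\,w''(V)\in C[U_1,\ldots,U_s,V_1,\ldots,V_s].
\]
If each $X_j$ is replaced by $\left(\begin{smallmatrix}u_j&\beta_j\\0&v_j\end{smallmatrix}\right)$, the value of $P$ has diagonal entries $\bar P(u)$ and $\bar P(v)$, and corner entry $\sum_j\beta_jD_jP(u,v)$. Hence $B(\Delta)$ satisfies $P$ if and only if
\begin{equation}\label{eq:tri}
\bar P(u)=\bar P(v)=D_1P(u,v)=\cdots=D_sP(u,v)=0\quad\text{whenever all }(u_j,v_j)\in\Delta.
\end{equation}

Next put $z=yx-xy$, and let
\[
F=C\{x,y\}/(xz,\,zx,\,yz,\,zy),\qquad \nn=(x,y)\subseteq F.
\]
The algebra $F$ is graded. It agrees with the free algebra in degrees at most $2$, and with $C[x,y]$ in degrees at least $3$. Thus $z$ and the monomials $x^iy^j$ form a $C$-basis of $F$, which we call the \emph{standard basis}. For $N\ge3$, the ideal $\nn^N$ is spanned by the $x^iy^j$ with $i+j\ge N$.

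We set $E=F$ in the unital setting and $E=\nn$ in the nonunital setting, and we let $T$ be the ideal of $E$ generated by all values on $E$ of the elements of $\PP$. In both settings $T$ is an ideal of $F$.

\begin{thm}\label{thm:test}
There is a noncommutative algebra satisfying $\PP$ if and only if at least one of the following holds:
\begin{enumerate}
\item[(a)] a triangular test algebra over a field with at most $d^2$ elements satisfies $\PP$;
\item[(b)] $z\notin T+\nn^{4d}$.
\end{enumerate}
\end{thm}

We first prove a version without the bounds. It is the analogue over $C$ of the classifications in \cite{M,St,BD}, and the passage to $u^q-u$ and $v^q-v$ in its proof is taken from \cite[Theorem 2.5]{BD}.

\begin{prop}\label{prop:tri}
If a noncommutative algebra satisfies $\PP$, then either some triangular test algebra satisfies $\PP$, or $z\notin T$.
\end{prop}

\begin{proof}
If the coefficients of the elements of $\PP$ all lie in a maximal ideal $\mathfrak m$ of $C$, then the algebras of type (T1) over $C/\mathfrak m$ satisfy $\PP$. We therefore assume that these coefficients generate the unit ideal.

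Let $R$ satisfy $\PP$, and let $u,v\in R$ have $\zeta:=[v,u]\ne0$. We may assume that $u$ and $v$ generate $R$. After factoring out an ideal that is maximal among those not containing $\zeta$, we may also assume that the ideal $L$ generated by $\zeta$ is contained in every nonzero ideal. Then $R/L$ is commutative, and $L^2$ is either $L$ or zero.

\medskip
\emph{Case 1.} $L^2=L$.
\medskip

Here $R$ is prime. Some coefficient of an element of $\PP$ does not annihilate $R$, so $R$ satisfies a nonzero polynomial identity with coefficients in its centroid. By the theorems of Posner \cite{Po} and Rowen \cite{Ro1}, every nonzero ideal of such a prime ring contains a nonzero central element. Choose such an element $c\in L$; it is not a zero divisor. Since $cL$ is a nonzero ideal, $cL=L$, and so $c=ce$ for some $e\in L$. Cancelling $c$ shows that $e$ is an identity element of $R$. Hence $R=L$ is a simple ring with identity.

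By Kaplansky's theorem, $R$ is finite-dimensional over its center $K$, and by the Artin--Tate lemma, $K$ is a finitely generated $C$-algebra (see \cite{Ro2} for both results). So $K$ is finite, and Wedderburn's theorems give $R\cong M_n(K)$ with $n\ge2$. This algebra contains the test algebras of type (T1) over $K$.

\medskip
\emph{Case 2.} $L^2=0$.
\medskip

Let $K$ be the unital $C$-algebra of endomorphisms of $L$ generated by the left and right multiplications by $u$ and $v$. It is commutative, because $\zeta L=L\zeta=0$, and $L$ is a faithful simple $K$-module. So $K$ is a field, and it is finite, say of order $q$. Left and right multiplication define algebra homomorphisms $\lambda,\rho\colon R\to K$.

\medskip
\emph{Subcase 2.a.} $\lambda=\rho$.
\medskip

Then $L$ is central and $qL=0$, so $[f^q,g]=qf^{q-1}[f,g]=0$ for all $f,g\in R$. Put $x'=u^q-u$ and $y'=v^q-v$. We have $[y',x']=\zeta$ and $\lambda(x')=\lambda(y')=0$, so $x'$ and $y'$ annihilate $\zeta$ on both sides. There is therefore a homomorphism $E\to R$ with $x\mapsto x'$ and $y\mapsto y'$. It vanishes on $T$ and sends $z$ to $\zeta$, so $z\notin T$.

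\medskip
\emph{Subcase 2.b.} $\lambda\ne\rho$.
\medskip

Let $\Delta=\{(\lambda(f),\rho(f))\colon f\in R\}$. For $P\in\PP$ and $f\in R^s$, applying $\lambda$ and $\rho$ to $P(f)=0$ gives $\bar P(\lambda f)=\bar P(\rho f)=0$. Since $L^2=0$, replacing $f_j$ by $f_j+\zeta$ changes $P(f)$ by $D_jP(\lambda f,\rho f)\zeta$. Hence $D_jP(\lambda f,\rho f)=0$ too. By \eqref{eq:tri}, $B(\Delta)$ satisfies $\PP$.

If $\ker\lambda\ne\ker\rho$, then $\Delta$ contains $(\alpha,0)$ or $(0,\alpha)$ for some $\alpha\ne0$, and so, taking $(q-1)$-th powers, it contains $(1,0)$ or $(0,1)$. In either setting, $B(\Delta)$ then contains a test algebra of type (T1) over $K_0$.

If $\ker\lambda=\ker\rho$, then $\lambda(R)$ and $\rho(R)$ are isomorphic nonzero subalgebras of $K$. They are subfields of the same order, so they are equal, say to $K'$. Then $\Delta$ is the graph of a nontrivial automorphism of $K'$ over $K_0$, and $B(\Delta)$ contains a test algebra of type (T2) over $K'$.
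\end{proof}

We now bound the field. The comparison of degrees for type (T2) follows the idea of \cite[\S3.2]{BD}.

\begin{prop}\label{prop:field}
Suppose that a triangular test algebra over a field $K$ with $|K|>d^2$ satisfies $\PP$. Then either condition {\rm(a)} of Theorem \ref{thm:test} holds, or $z\notin T$.
\end{prop}

\begin{proof}
We replace the elements of $\PP$ by their images over $K_0$. Recall that a commutative polynomial of degree less than $|K|$ that vanishes at all $K$-points is zero. By \eqref{eq:tri} we therefore have $\bar P=0$ for all $P\in\PP$.

Suppose first that the algebra has type (T2). One of $\sigma$ and $\sigma^{-1}$ is the map $\alpha\mapsto\alpha^e$, where $e$ is a power of $|K_0|$ with $1<e\le|K|^{1/2}$. So $\Delta$ consists of the pairs $(\alpha^e,\alpha)$, or of the pairs $(\alpha,\alpha^e)$. We treat the first possibility; for the second, interchange the roles of $U$ and $V$. The polynomials $D_jP(V_1^e,\ldots,V_s^e,V_1,\ldots,V_s)$ have degree at most $e(d-1)<|K|$, so they are zero.

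If $e<d$, then \eqref{eq:tri} shows that $\PP$ holds in the algebra of type (T2) defined by $\alpha\mapsto\alpha^e$ on the extension $\F_{e^2}$ of $K_0$. This gives (a). If $e\ge d$, the substitution $U_i\mapsto V_i^e$ sends distinct monomials of degree less than $d$ to distinct monomials. Hence every $D_jP$ is zero, and the algebras of type (T1) over $K$ satisfy $\PP$.

It remains to consider an algebra of type (T1) over $K$. Let $Q\in K_0\{X_1,\ldots,X_s\}$ have degree at most $d$ and zero constant term, and suppose that $Q$ vanishes on $B(K\times0)$. Then $D_jQ(U,0)=0$ for all $j$. The constant term of $D_jQ(U,0)$ is the coefficient of $X_j$ in $Q$, and its coefficient of $U_i$ is the coefficient of $X_iX_j$ in $Q$. So $Q$ has no terms of degree at most $2$. The same conclusion holds for $B(0\times K)$.

In the nonunital setting we apply this to $Q=P$. In the unital setting we apply it to $Q=P(c_1+X_1,\ldots,c_s+X_s)$ for every $c\in K_0^s$; this polynomial vanishes on $B(K\times K)$, so it satisfies the hypotheses. It follows that $\PP$ holds in $K_0\{x,y\}/(x,y)^3$ in the unital setting, and in the radical of this algebra in the nonunital setting. In either case we have a noncommutative quotient of $E$ satisfying $\PP$, so $z\notin T$.
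\end{proof}

To bound the power of $\nn$ we use Newton interpolation. The nodes are chosen in the manner of Bhargava's generalized factorials \cite{Bh}.

\begin{lemma}\label{lem:newton}
Let $H\in C[X_1,\ldots,X_s]$ have degree at most $d$, and let $I$ be the ideal of $C[u]$ generated by the elements $H(f_1,\ldots,f_s)$ with $f_i\in u\Z[u]$. Then there is $g\in1+u\Z[u]$ such that $c\,u^{2d}g\in I$ for every coefficient $c$ of $H$.
\end{lemma}

\begin{proof}
We localize at $S=1+u\Z[u]$, and we write $\sim$ for equality up to a unit of $S^{-1}\Z[u]$. Let $\nu$ be the $2$-adic valuation. If $n=\sum\epsilon_i2^i$ is a binary expansion, put $a_n=\sum\epsilon_iu^{i+1}$. For $n\ne j$, the lowest binary digit at which $n$ and $j$ differ is in position $\nu(n-j)$, and so $a_n-a_j\sim u^{1+\nu(n-j)}$.

Put $\Pi_k(X)=\prod_{0\le j<k}(X-a_j)$. Then $\Pi_k(a_n)=0$ for $n<k$, while
\[
\Pi_k(a_n)\sim u^{k+\nu(n(n-1)\cdots(n-k+1))}\qquad(n\ge k).
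\]
Since $k!$ divides $n(n-1)\cdots(n-k+1)$, the element $\Pi_k(a_k)\sim u^{k+\nu(k!)}$ divides every $\Pi_k(a_n)$.

For a multi-index $\alpha$, let $\Pi_\alpha=\prod_i\Pi_{\alpha_i}(X_i)$ and $a_\alpha=(a_{\alpha_1},\ldots,a_{\alpha_s})$. Since the $\Pi_k$ are monic, we can write $H=\sum_{|\alpha|\le d}h_\alpha\Pi_\alpha$ with $h_\alpha\in C[u]$. For $|\beta|\le d$ we have
\[
H(a_\beta)=h_\beta\Pi_\beta(a_\beta)+\sum_{\alpha\le\beta,\ \alpha\ne\beta}h_\alpha\Pi_\alpha(a_\beta),
\]
where the order on multi-indices is componentwise. As $\Pi_\alpha(a_\alpha)$ divides $\Pi_\alpha(a_\beta)$, induction on $|\beta|$ gives $h_\beta\Pi_\beta(a_\beta)\in S^{-1}I$. Now $\nu(k!)\le k$, so $\Pi_\beta(a_\beta)$ divides $u^{2d}$, and $u^{2d}h_\beta\in S^{-1}I$. Each coefficient of $H$ is a $\Z[u]$-linear combination of the $h_\beta$, and the lemma follows on clearing denominators.
\end{proof}

\begin{prop}\label{prop:trunc}
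If $z\in T+\nn^{4d}$, then $z\in T$.
\end{prop}

\begin{proof}
Let $\mathfrak c$ be the ideal of $C$ generated by the coefficients of the polynomials $\bar P$ with $P\in\PP$. On the commutative subalgebras generated by $x$ and by $y$, the polynomials $P$ and $\bar P$ take the same values. Applying Lemma \ref{lem:newton} to each $\bar P$ and multiplying the resulting polynomials, we obtain $g\in1+u\Z[u]$ with
\begin{equation}\label{eq:content}
\mathfrak c\,x^{2d}g(x)\subseteq T\qquad\text{and}\qquad\mathfrak c\,y^{2d}g(y)\subseteq T.
\end{equation}

Write $z=\tau+\mu$, with $\tau\in T$ and $\mu=\sum_{i+j\ge4d}c_{ij}x^iy^j$. The natural map $F\to C[x,y]$ kills $z$ and sends $T$ into $\mathfrak c\,C[x,y]$. Hence every $c_{ij}$ lies in $\mathfrak c$. In each term of $\mu$ we have $i\ge2d$ or $j\ge2d$, so \eqref{eq:content} gives $g(x)\mu g(y)\in T$. Finally $xz=zy=0$, and so
\[
z=g(x)\,z\,g(y)=g(x)\tau g(y)+g(x)\mu g(y)\in T.\qedhere
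\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
Condition (a) provides a noncommutative algebra satisfying $\PP$. So does condition (b), namely $E/(T+\nn^{4d})$. Conversely, if such an algebra exists and (a) fails, then $z\notin T$ by Propositions \ref{prop:tri} and \ref{prop:field}. Proposition \ref{prop:trunc} then gives (b).
\end{proof}

\section{Polynomial-time procedures}\label{sec:alg}

We now prove Theorem \ref{thm:C}. An algebra over $\Z[t_1,\ldots,t_r]/(g_1,\ldots,g_n)$ is the same thing as a $\Z[t_1,\ldots,t_r]$-algebra satisfying the identities $g_iX_1=0$. We add these identities to $\PP$, and assume from now on that
\[
C=\Z[t_1,\ldots,t_r].
\]
Let $d$ be the larger of $2$ and the highest degree occurring in $\PP$, and put $N=4d$. We say that a quantity is \emph{polynomially bounded} if, for fixed $r$, it is bounded by a polynomial in the length of the input. After unused variables are deleted, this applies to $s$, to $d$, to the number of terms in $\PP$, and to their degrees in $t_1,\ldots,t_r$.

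We use the result of Kannan and Bachem \cite{KB} that the Hermite and Smith normal forms of an integer matrix, together with the transforming matrices, can be computed in polynomial time. In particular, systems of linear equations over $\Z$ can be solved in polynomial time. By Theorem \ref{thm:test}, we have two conditions to test, and we take them in turn.

\subsection{Decision procedures for the triangular algebras}

\begin{lemma}\label{lem:a}
For fixed $r$, one can decide in polynomial time whether condition {\rm(a)} of Theorem \ref{thm:test} holds, and find a test algebra as in {\rm(a)} if it does.
\end{lemma}

\begin{proof}
For each prime power $q\le d^2$ we construct $\F_q$ by a direct search for an irreducible polynomial. There are $q^r$ homomorphisms $C\to\F_q$, and for each of them there are at most $2+\log_2q$ choices of $\Delta$. So the number of algebras to examine is polynomially bounded.

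Each $\Delta$ is parametrized by $(\alpha,\alpha')$, $(\alpha,0)$, $(0,\alpha)$ or $(\alpha^e,\alpha)$ with $e<q$, where the parameters run over $\F_q$. Thus \eqref{eq:tri} says that certain explicit commutative polynomials, each with a polynomially bounded number of terms, vanish at all $\F_q$-points. To check this, we reduce all exponents below $q$ using $\alpha^q=\alpha$, collect like terms, and see whether the result is zero.
\end{proof}

\subsection{Reduction to finitely many substitutions}

Condition (b) involves infinitely many substitutions. The next lemma allows us to bound their degrees in $t_1,\ldots,t_r$. Let $C_d$ be the set of elements of $C$ of degree less than $d^3$ in each $t_i$.

\begin{lemma}\label{lem:vdm}
Let $M$ be a $C$-module, and let $\phi\colon C^n\to M$ be given by a polynomial with coefficients in $M$, of degree at most $d$ in each variable. Then $\phi(C^n)$ and $\phi((C_d)^n)$ generate the same submodule of $M$.
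\end{lemma}

\begin{proof}
We can treat the variables one at a time, so we may assume that $n=1$ and $\phi(c)=\sum_{k=0}^dc^km_k$. Let $M'$ be the submodule generated by $\phi(C_d)$. It contains $\phi(1),\phi(t_i),\ldots,\phi(t_i^d)$. By Cramer's rule, $\delta(t_i)m_k\in M'$ for all $i$ and $k$, where
\[
\delta(t)=\prod_{0\le j<k\le d}(t^k-t^j).
\]
The polynomial $\delta$ is monic of degree $\sum_{k=1}^dk^2\le d^3$. Hence every $c\in C$ is congruent to some $c'\in C_d$ modulo $(\delta(t_1),\ldots,\delta(t_r))$. Then $\phi(c)-\phi(c')=\sum_k(c^k-c'^k)m_k$ lies in $M'$, and so $\phi(c)\in M'$.
\end{proof}

Let $\mathcal B$ be the set of standard basis elements of degree less than $N$ that lie in $E$. Let $\gamma_1,\ldots,\gamma_\ell$ be the products of an element of $\mathcal B$ with a monomial in $C_d$. Then $\ell\le d^{3r}N^2$ is polynomially bounded. Put
\[
\Gamma=\{n_1\gamma_1+\cdots+n_\ell\gamma_\ell\colon n_j\in\{0,1,\ldots,d\}\},\qquad \bar T=(T+\nn^N)/\nn^N.
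\]

\begin{lemma}\label{lem:grid}
The ideal $\bar T$ of $F/\nn^N$ is generated by the values $P(f)$ with $P\in\PP$ and $f\in\Gamma^s$.
\end{lemma}

\begin{proof}
Modulo $\nn^N$, each element of $E$ is a $C$-linear combination of $\mathcal B$, and $P(f)$ is a polynomial of degree at most $d$ in the coordinates of $f_1,\ldots,f_s$. By Lemma \ref{lem:vdm}, it is enough to take each $f_i$ to be an integer combination of $\gamma_1,\ldots,\gamma_\ell$. As a function of any one of these integer coefficients, $P(f)$ has vanishing $(d+1)$-th difference. So each of its values is an integer combination of its values at $0,1,\ldots,d$. We apply this to the coefficients one at a time.
\end{proof}

\subsection{Computing the ideal of values}

The set $\Gamma^s$ is exponentially large, but only a small part of it is needed.

\begin{lemma}\label{lem:prune}
Suppose that we are given a list of vectors in $\Z^n$ of Euclidean length at most $M$, where $M\ge1$. Go through the list, and keep a vector only if it is not in the group generated by those already kept. Then at most $n(1+\log_2M)$ vectors are kept, and they generate the same group as the whole list.
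\end{lemma}

\begin{proof}
Consider the covolume, in its real span, of the group generated by the vectors kept so far. It is initially $1$, and it is always at least $1$, since its square is a nonzero integral Gram determinant. At most $n$ of the kept vectors increase the rank, and each of these multiplies the covolume by at most $M$. Every other kept vector divides the covolume by an integer that is at least $2$. So there are at most $n\log_2M$ of the latter.
\end{proof}

We call this process \emph{pruning}. It takes time polynomial in $n$, $\log M$ and the length of the list.

We next express the values of $P$ in commutative terms. Let
\[
A=\Z[t_1,\ldots,t_r,x,y,z],\qquad J=(xz,yz,z^2)+(x,y)^N,
\]
where $x$, $y$ and $z$ are now commuting indeterminates. The $C$-modules $A/J$ and $F/\nn^N$ both have a basis consisting of $z$ and the $x^iy^j$ with $i+j<N$, and we identify them by means of this basis. In this subsection and the next, juxtaposition denotes the commutative product and $*$ denotes the product of $F/\nn^N$.

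Let $a(f),b(f)\in C$ be the coefficients of $x$ and $y$ in $f$. The only pair of basis elements on which the two products differ is $(y,x)$, for which $y*x=xy+z$. Therefore
\begin{equation}\label{eq:star}
f*g=fg+b(f)a(g)z.
\end{equation}
Multiplication by $z$ sees only the constant term of an element. So \eqref{eq:star} and induction give
\begin{equation}\label{eq:word}
f_1*\cdots*f_n=f_1\cdots f_n+z\sum_{k<l}b(f_k)a(f_l)\prod_{h\ne k,l}f_h.
\end{equation}

For each $i$, introduce a triple $Y_i=(X_i,X_i',X_i'')$ of commuting variables. Let $\widehat P\in A[Y_1,\ldots,Y_s]$ be obtained from $P$ by replacing each word $X_{i_1}\cdots X_{i_n}$ by
\[
X_{i_1}\cdots X_{i_n}+z\sum_{k<l}X''_{i_k}X'_{i_l}\prod_{h\ne k,l}X_{i_h}.
\]
Then $\widehat P$ has degree at most $d$ in these variables, and it can be computed in polynomial time. If $f\in A$ is a $C$-linear combination of the basis elements, put $\hat f=(f,a(f),b(f))\in A^3$. This is additive in $f$, and by \eqref{eq:word} the value of $P$ at $(f_1,\ldots,f_s)$ in $F/\nn^N$ is the class of $\widehat P(\hat f_1,\ldots,\hat f_s)$ modulo $J$.

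The following proposition is the main step of the algorithm. The idea of passing through the variables in order while retaining only a small spanning set comes from the identity test of Raz and Shpilka \cite{RS}. Here the spans are taken over $\Z$.

\begin{prop}\label{prop:sweep}
For fixed $r$ and for each $P\in\PP$, one can compute in polynomial time a set $\Sigma_P\subseteq\Gamma^s$ such that the values of $P$ on $\Sigma_P$ and on $\Gamma^s$ generate the same additive subgroup of $F/\nn^N$.
\end{prop}

\begin{proof}
For $1\le i\le s$ and $0\le j\le\ell$, let $\mathcal S_{i,j}$ be the set of all polynomials
\[
\widehat P(\hat f_1,\ldots,\hat f_{i-1},\,\hat f+Y_i,\,Y_{i+1},\ldots,Y_s),
\]
where $f_1,\ldots,f_{i-1}\in\Gamma$ and $f=n_1\gamma_1+\cdots+n_j\gamma_j$ with $n_1,\ldots,n_j\in\{0,\ldots,d\}$. Let $\mathcal S_{s+1,0}$ be the set of all $\widehat P(\hat f_1,\ldots,\hat f_s)$ with $f_1,\ldots,f_s\in\Gamma$. Then $\mathcal S_{1,0}=\{\widehat P\}$, and the other sets arise successively by the following rules:
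\begin{itemize}
\item $\mathcal S_{i,j}$ is the union of the images of $\mathcal S_{i,j-1}$ under the $d+1$ substitutions $Y_i\mapsto Y_i+n\hat\gamma_j$, where $0\le n\le d$;
\item $\mathcal S_{i+1,0}$ is the image of $\mathcal S_{i,\ell}$ under the substitution $Y_i\mapsto(0,0,0)$.
\end{itemize}
All of these substitutions are additive maps. Hence, if we apply a rule to a subset that generates the same additive group as one of our sets, we obtain a subset that generates the same additive group as the next one. We start with $\{\widehat P\}$, apply the rules in order, and prune after every step. With each polynomial that is kept, we record the integers $n$ that produced it. After $s(\ell+1)$ steps, these records form a set $\Sigma_P$ with the required property.

It remains to bound the running time. Every monomial that occurs in an element of $\mathcal S_{i,j}$ is a product of three factors:
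\begin{itemize}
\item a monomial in the $r+3$ variables of $A$, whose degree exceeds the degree of $\widehat P$ in these variables by at most $d(rd^3+N)$;
\item a monomial of degree at most $d$ in the three variables $Y_i$;
\item the part involving $Y_{i+1},\ldots,Y_s$ of one of the monomials of $\widehat P$.
\end{itemize}
For $\mathcal S_{s+1,0}$ only the first factor is present. The number of possibilities for each factor is polynomially bounded. So the whole of $\mathcal S_{i,j}$ lies in the $\Z$-span of a polynomially bounded number of monomials.

Let $\|\cdot\|$ denote the sum of the absolute values of the integer coefficients of a polynomial. Each component of $\hat\gamma_j$ is a monomial or zero. So every polynomial substituted for a variable of $\widehat P$ has norm at most $1+d\ell$. The norm is submultiplicative, and therefore
\[
\|Q\|\le\|\widehat P\|\,(1+d\ell)^d\qquad\text{for all }Q\in\mathcal S_{i,j}.
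\]
The logarithm of this bound is polynomially bounded.

Pruning keeps actual members of $\mathcal S_{i,j}$, so these estimates hold at every step. By Lemma \ref{lem:prune}, the number of polynomials kept is polynomially bounded. Each substitution is carried out by applying the binomial theorem in three variables. Thus every step takes polynomial time.
\end{proof}

\subsection{Completion of the procedure}

The last tool is a degree bound of Aschenbrenner \cite[Theorem A]{A}. Suppose that $f_0,f_1,\ldots,f_k$ are integer polynomials in $n$ variables, of degree at most $D$, whose coefficients have absolute value at most $\exp(h)$. If $f_0\in(f_1,\ldots,f_k)$, then $f_0=\sum q_if_i$ for integer polynomials $q_i$ with
\begin{equation}\label{eq:asch}
\deg q_i\le(2D)^{2^{O(n\log(n+1))}}(h+1),
\end{equation}
where the implied constant is absolute. This turns ideal membership into a linear system over $\Z$ in the coefficients of the $q_i$. For fixed $n$, the system can be written down and solved in time polynomial in $k$, $D$ and $h$.

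\begin{proof}[Proof of Theorems \ref{thm:Z} and \ref{thm:C}]
We first test condition (a) of Theorem \ref{thm:test} by Lemma \ref{lem:a}. If it holds, we output the test algebra that was found. Otherwise we compute the sets $\Sigma_P$, and form
\[
G=\{\beta*P(f)*\beta'\colon P\in\PP,\ f\in\Sigma_P,\ \beta,\beta'\in\mathcal B\cup\{1\}\}\subseteq F/\nn^N.
\]
By Lemma \ref{lem:grid} and Proposition \ref{prop:sweep}, the set $G$ spans $\bar T$ over $C$.

Equation \eqref{eq:star} gives $xf=x*f$, $yf=f*y$ and $zf=z*f$. Hence $\bar T$ is also an ideal of the commutative ring $A/J$, and it is generated by $G$. It follows that condition (b) holds if and only if $z\notin J+(G)$ in $A$. This is an ideal membership problem in $r+3$ variables, in which the number of generators, their degrees and the lengths of their coefficients are polynomially bounded. We solve it by \eqref{eq:asch}, which proves part (1) of Theorem \ref{thm:C}. When $r=0$ we do not need \eqref{eq:asch}, since we are simply asking whether $z$ lies in the $\Z$-span of $G$.

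For part (2), suppose that (b) holds. Then $R=E/(T+\nn^N)$ satisfies $\PP$, and $z\ne0$ in $R$. As a $C$-module, $R$ has generators $\mathcal B$ and relations $G$.

Assume first that the given relations of the base ring include a monic polynomial in $t_i$, of degree $e_i$, for each $i$. These polynomials annihilate $R$. Let $\mathcal M$ be the set of monomials in $C$ of degree less than $e_i$ in each $t_i$. As an abelian group, $R$ has generators $\mathcal M\mathcal B$, and its relations are the elements of $\mathcal MG$ reduced modulo the monic polynomials. This presentation can be computed in polynomial time, and its Smith normal form gives
\[
R\cong\Z^k\oplus R_0\qquad\text{with $R_0$ finite}.
\]
Let $\kappa$ be the largest absolute value of a coordinate of $z$ in $\Z^k$, with $\kappa=0$ if $k=0$, and put $n=(1+\kappa)|R_0|$. Then $nR=(n\Z)^k\oplus0$. Since $n>\kappa$ and $z\ne0$, we have $z\notin nR$. So $R/nR$ is a finite noncommutative algebra satisfying $\PP$. Its multiplication table and the action of the $t_i$ are computed in polynomial time from \eqref{eq:star} and the transforming matrices. For $r=0$ the assumption on the relations is vacuous, so Theorem \ref{thm:Z} is proved.

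In general, choose a maximal ideal $\mathfrak m$ of $C$ containing the annihilator of $z\in R$. By the Krull intersection theorem \cite[Corollary 5.4]{E}, applied to $R_{\mathfrak m}$, we have $z\notin\mathfrak m^eR$ for some $e$. The ring $C/\mathfrak m^e$ is finite, so $\mathfrak m^e$ contains a monic polynomial in $t_i$ for each $i$. After these are added to the relations, there is still a noncommutative algebra satisfying $\PP$, namely $R/\mathfrak m^eR$. We therefore run through all $r$-tuples of monic integer polynomials until part (1) reports a tuple with this property, and then apply the preceding case.
\end{proof}

\subsection{An example}

We show that the exponent $4d$ in Theorem \ref{thm:test} cannot be replaced by $d/2$, and that the smallest finite counterexample can be exponentially large. We take $C=\Z$ and work in the unital setting.

\begin{example}\label{ex:large}
Let $k$ be a power of $2$, and let $\PP$ consist of $2X$, $[[X,Y],Z]$ and
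\[
P_k=[Y,X]+(X^{4k}+X^{2k})(Y^{2k}+Y^k)+(X^{2k}+X^k)(Y^{4k}+Y^{2k}).
\]
Thus $d=6k$, and the expanded form of $\PP$ has length $O(k)$. Then:
\begin{enumerate}
\item some noncommutative ring satisfies $\PP$;
\item no triangular test algebra satisfies $\PP$, and $z\in T+\nn^{d/2}$;
\item every noncommutative ring satisfying $\PP$ has at least $2^{k+1}$ elements.
\end{enumerate}
\end{example}

\begin{proof}
(1) Let $R=F/(2F+\nn^{3k+1})$, which satisfies the first two identities, and let $\omega=z+x^{2k}y^k+x^ky^{2k}$. Then $\{0,\omega\}$ is an ideal of $R$ that does not contain $z$. Let $f,g\in R$ have linear parts $l=ax+by$ and $l'=a'x+b'y$, and put $\epsilon=ab'+a'b\in\F_2$. We have $[g,f]=\epsilon z$. Also $f^{2k}+f^k=(f^2+f)^k$ and $f^2+f\equiv l$ modulo $\nn^2$, and similarly for $g$. Products of degree $3k\ge3$ can be computed commutatively, so
\[
P_k(f,g)=\epsilon z+(l^2l'+ll'^2)^k=\epsilon z+\epsilon(x^2y+xy^2)^k=\epsilon\omega.
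\]
Hence $R/\{0,\omega\}$ is a noncommutative ring satisfying $\PP$.

(2) A triangular test algebra contains a diagonal matrix $f$ with distinct diagonal entries, and then $[[e_{1,2},f],f]\ne0$. Moreover, $P_k(x,y)\equiv z$ modulo $\nn^{3k}$.

(3) Let $R$ be a finite ring satisfying $\PP$, and suppose that $[v,u]\ne0$. Squares are central in $R$, because $[f^2,g]=2f[f,g]=0$. The quotient of $\F_2[u]$ by its nilradical is a product of finite fields, so $u'=u^{2^n}+u$ is nilpotent for some $n\ge1$. We have $[v,u']=[v,u]\ne0$, and so $P_k(u',v)=0$ forces $u'^k\ne0$. Since $u'$ is nilpotent, the elements $1,u',\ldots,u'^k$ are linearly independent over $\F_2$.
\end{proof}

\section{Identities given by formulas}\label{sec:formulas}

The expanded form was used in Lemma \ref{lem:a} and Proposition \ref{prop:sweep} to find suitable substitutions quickly. For formulas, short lists of suitable substitutions still exist, and they can be checked quickly.

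\begin{proof}[Proof of Theorem \ref{thm:NP}]
We first prove membership in NP. We use the notation of \S\ref{sec:alg} with $r=0$, except that we now take $d\ge2$ to be the total length of the formulas, which bounds their degrees.

Let $\|\cdot\|$ be the sum of the absolute values of the coordinates in the standard basis of $F/\nn^N$. By \eqref{eq:star} we have $\|f*g\|\le2\|f\|\|g\|$. The elements of $\Gamma$, and also $1$, have norm at most $M=d\ell$. By induction, a formula with $n$ leaves, evaluated on $\Gamma^s$, has norm at most $(2M)^n/2$. So each such value can be computed in polynomial time. Moreover, Lemma \ref{lem:prune} shows that for each $P\in\PP$ there is a set $\Sigma_P\subseteq\Gamma^s$ of polynomially bounded size on which the values of $P$ generate the same group as on $\Gamma^s$.

A certificate consists of sets $\Sigma_P\subseteq\Gamma^s$ and, for each triangular test algebra over a field with at most $d^2$ elements, a substitution at which some element of $\PP$ does not vanish. The verifier checks these substitutions, forms the set $G$ as before, and checks that $z$ is in the $\Z$-span of $G$. This takes polynomial time. If the verifier accepts, then both conditions of Theorem \ref{thm:test} fail, so $\PP$ forces commutativity. Conversely, if $\PP$ forces commutativity, then both conditions fail, and Lemma \ref{lem:grid} shows that the sets found above give an accepted certificate.

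For hardness, let $\varphi$ be an instance of 3-SAT in the variables $\xi_1,\ldots,\xi_n$. Associate $1-X_i$ to the literal $\xi_i$, and $X_i$ to its negation. For a clause $c$, let $Q_c$ be the product of the expressions associated to its literals, and put $Q=\prod_c(1-Q_c)$. On $\{0,1\}^n$, the formula $Q$ takes the value $1$ at the satisfying assignments of $\varphi$, and $0$ elsewhere. Consider the single identity
\[
Q(X_1,\ldots,X_n)\,[Y,Z]=0.
\]
If $\varphi$ is satisfiable, substituting a satisfying assignment gives $[Y,Z]=0$. If not, then every value of $Q$ on the ring of upper triangular $2\times2$ matrices over $\F_2$ is strictly upper triangular, as is every commutator. The identity then holds in this noncommutative ring.
\end{proof}

\begin{remark}\label{rem:r}
With the same notation, the ring
\[
C=\Z[t_1,\ldots,t_n]/\bigl(t_i^2-t_i,\ Q_c(t_1,\ldots,t_n)\colon 1\le i\le n,\ c\text{ a clause}\bigr)
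\]
is zero exactly when $\varphi$ is unsatisfiable. All $C$-algebras are commutative exactly when $C=0$. So the problem in Theorem \ref{thm:C} is coNP-hard if $r$ is allowed to vary, even with an empty set of identities.
\end{remark}

We finish with a natural encoding to which our time bounds do not apply. If exponents are written in binary, then $d$ can be exponential in the length of the input, and Theorem \ref{thm:Z} gives only an exponential-time algorithm. By Example \ref{ex:large}, the logarithm of the order of the smallest counterexample can then be exponential as well.

\begin{question}
What is the complexity of deciding whether a finite set of identities forces commutativity, when the identities are sums of monomials whose exponents are written in binary?
\end{question}

\end{document}
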